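\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Maximal entanglement entropy of lattice fermions]{The maximal entanglement entropy of lattice fermions in a bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

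\begin{abstract}
We determine the largest possible growth of the ground state entanglement entropy for discrete Schr\"odinger operators. For every bounded potential on $\Z^d$ and every Fermi energy, the entropy of a finite region is at most a constant times the geometric mean of its volume and its surface area. For a cube of side $L$ this is $L^{d-1/2}$. In each dimension we construct a bounded potential that attains this order for all large $L$. In particular, the logarithmically enhanced area law can be exceeded by a power of $L$.

For ergodic potentials the mean entropy is $o(L^{d-1/2})$ at every energy, and this is also optimal. The upper bounds hold for all R\'enyi entropies and follow from a non-asymptotic estimate for the eigenvalues of the localized Fermi projection.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Fermi projections}
Let $H=\Delta+V$ be a Schr\"odinger operator on $\ell^2(\Z^d)$, where $\Delta f(x)=\sum_{|y-x|=1}f(y)$ and $V$ is a real potential. The ground state of a gas of non-interacting fermions with Hamiltonian $H$ and Fermi energy $E$ is described by the \emph{Fermi projection} $P=1_{(-\infty,E)}(H)$. Its restriction to a finite region $\Omega\subset\Z^d$ is described by the concentration operator
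\begin{equation}\label{eq_T}
T_\Omega=1_\Omega P\,1_\Omega\,,
\end{equation}
and the \emph{entanglement entropy} of the region is \cite{Pe}
\begin{equation}\label{eq_S}
S(\Omega)=\tr h(T_\Omega)\,,\qquad h(t)=-t\log t-(1-t)\log(1-t)\,.
\end{equation}
Since $h(0)=h(1)=0$, only the intermediate eigenvalues of $T_\Omega$ contribute. A basic problem is to find the growth of $S(Q_L)$ for the cubes $Q_L=[-L,L]^d\cap\Z^d$; see \cite{ECP} for background. We begin with the models for which the answer is known.

\subsection{Area laws}\label{sec_area}
If $E$ lies in a spectral gap, or in a region of Anderson localization, then the kernel of $P$ decays rapidly and the entropy obeys the \emph{area law} $S(Q_L)=O(L^{d-1})$, in the random case on average \cite{PaSl,EPS}. For $V=0$ and $E$ inside the spectrum one finds the \emph{enhanced area law}
\begin{equation}\label{eq_log}
S(Q_L)\simeq L^{d-1}\log L\,,
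\end{equation}
see \cite{Wo,GK}. In the continuum, the exact coefficient was established in \cite{LSS}. The same order holds for compactly supported potentials \cite{MuSc} and for periodic potentials on the line \cite{PfSo}. Recent work treats rough domains \cite{KL} and confining potentials in the semiclassical limit \cite{MZ}.

Logarithms also occur at isolated energies of disordered systems. A logarithmic lower bound was proved for the random dimer model in \cite{MPS}, and a logarithmic law was derived for random spin chains in \cite{RM}.

Faster growth is known for other kinds of systems. Translation invariant quasi-free states with a Cantor-like Fermi sea can have almost extensive entropy \cite{FHM,FZ}, but they are not Fermi seas of translation invariant finite-range operators. The \emph{rainbow chain} has nearest-neighbor hopping and extensive entropy \cite{VRL,RRS}, but its hopping amplitudes tend to zero at least exponentially. Finally, there are interacting spin chains whose entropy has order $\sqrt L$ \cite{MoSh}.

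\subsection{Arbitrary potentials}
Each of these results uses the structure of a particular model. This leaves the following question: \emph{how fast can $S(Q_L)$ grow if we only know that $V$ is bounded?} In particular, is \eqref{eq_log} the worst case? As far as we know, no bounded potential with faster growth had been found. In the other direction, we know of no general bound at a prescribed energy besides the trivial $O(L^d)$ and, for ergodic potentials, the $o(L^d)$ that comes from first-order Szeg\H{o} asymptotics, cf.\ \cite{KP,EPS}.

We answer the question in all dimensions. For every bounded $V$, every $E$ and every finite $\Omega$,
\begin{equation}\label{eq_intro}
S(\Omega)\le C\sqrt{|\Omega|\,|\partial\Omega|}\,,
\end{equation}
where $C$ depends only on $d$ and $\|V-E\|_\infty$. Moreover, there is a bounded potential for which $S(Q_L)\simeq L^{d-1/2}$ for all large $L$. The maximal growth exponent thus lies halfway between those of the area and the volume.

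\subsection{Ingredients and related work}
We control the spectrum of $T_\Omega$ through the Schatten $p$-quasi-norms of a Hankel operator, with explicit dependence on $p$ as $p\to0$, after splitting the projection into simpler pieces. This scheme is taken from \cite{MR,MRSV}, where the pieces are estimated through the decay of their kernels. No useful decay is available here. We use instead that off-diagonal blocks of resolvents have low rank. This makes the cost of a small spectral gap logarithmic, as is known for banded matrices \cite{KS}. The states very close to $E$ are counted by a finite-volume form of the log-H\"older bound of Craig and Simon \cite{CS}.

The one-dimensional example realizes a rainbow chain \cite{VRL,RRS} by tunneling between identical wells. In higher dimensions, a potential cannot decouple parallel copies of this chain. We therefore build wells with many exactly equally spaced levels, so that many rainbow chains sit at the Fermi energy at once. The log-H\"older bound is known to be essentially optimal \cite{Cr,KG}, but that fact alone gives no lower bound on the entropy, since the states near $E$ must also connect $\Omega$ to its complement.

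\section{Results}

\subsection{Setup}
For the upper bounds we allow general nearest-neighbor operators
\begin{equation}\label{eq_H}
Hf(x)=\sum_{|y-x|=1}a(x,y)f(y)+V(x)f(x)\,,\qquad x\in\Z^d\,,
\end{equation}
where $a(x,y)=\overline{a(y,x)}$, $|a(x,y)|\le1$, and $V:\Z^d\to\R$ is arbitrary. Such an operator is self-adjoint on the domain of $V$. Schr\"odinger operators correspond to $a=1$, and magnetic Schr\"odinger operators to $|a|=1$. We fix $E\in\R$, let $P=1_{(-\infty,E)}(H)$, and define $T_\Omega$ by \eqref{eq_T}.

Throughout, $\Omega\subset\Z^d$ is finite and non-empty. We write $\partial\Omega$ for the set of lattice edges that join $\Omega$ to $\Omega^c$, and $\Omega^\circ$ for the set of points of $\Omega$ all of whose neighbors belong to $\Omega$. The \emph{R\'enyi entropy} of order $\alpha>0$ is
\[
S_\alpha(\Omega)=\tr h_\alpha(T_\Omega)\,,\qquad h_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}\,,
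\]
with $h_1=h$, so that $S_1=S$.

\subsection{Weighted volume}
The operator enters our estimates only through the following quantity.

\begin{definition}
With $e_1=(1,0,\dots,0)$, the \emph{weighted volume} of $\Omega$ is
\[
\W(\Omega)=|\partial\Omega|+\sum_{x\in\Omega^\circ}\log\frac{1+2d+|V(x)-E|^2}{|a(x,x+e_1)|^2}\in(0,\infty]\,.
\]
\end{definition}

Each summand is at least $\log3$, and $|\Omega\smallsetminus\Omega^\circ|\le|\partial\Omega|$. Hence
\begin{equation}\label{eq_Wlow}
\max\{|\Omega|,|\partial\Omega|\}\le\W(\Omega)\,.
\end{equation}

\subsection{Main results}
Eigenvalues are always counted with multiplicity.

\begin{theorem}\label{th_main}
Let $H$ be as in \eqref{eq_H}, $E\in\R$ and $0<p\le1$. Then
\begin{equation}\label{eq_main1}
\tr\big((T_\Omega-T_\Omega^2)^{p/2}\big)\lesssim\frac1p\sqrt{\W(\Omega)\,|\partial\Omega|}+\frac1{p^2}\,|\partial\Omega|\,.
\end{equation}
Consequently, for $0<\delta<1/2$, the number $M_\delta(\Omega)$ of eigenvalues of $T_\Omega$ in $(\delta,1-\delta)$ satisfies
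\begin{equation}\label{eq_main2}
M_\delta(\Omega)\lesssim\sqrt{\W(\Omega)\,|\partial\Omega|}\,\log(2/\delta)+|\partial\Omega|\log^2(2/\delta)\,,
\end{equation}
and, for every $\alpha>0$,
\begin{equation}\label{eq_main3}
S_\alpha(\Omega)\lesssim(1+\alpha^{-2})\sqrt{\W(\Omega)\,|\partial\Omega|}\,.
\end{equation}
The implied constants depend only on $d$.
\end{theorem}

Since $|\partial\Omega|\le2d|\Omega|$, we obtain a precise form of \eqref{eq_intro}.

\begin{corollary}[Bounded potentials]\label{cor_bdd}
If $|a|=1$ and $V$ is bounded, then
\[
S_\alpha(\Omega)\lesssim(1+\alpha^{-2})\sqrt{\log(2+\|V-E\|_\infty)\,|\Omega|\,|\partial\Omega|}\,.
\]
In particular, $S_\alpha(Q_L)=O(L^{d-1/2})$.
\end{corollary}

Our second main result shows that this order is attained.

\begin{theorem}\label{th_sharp}
For every $d\ge1$ there are a bounded potential $V:\Z^d\to\R$ and constants $c,L_0>0$ such that, for $H=\Delta+V$ and $E=0$,
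\[
S_\alpha(Q_L)\ge\tr\big(T_{Q_L}-T_{Q_L}^2\big)\ge c\,L^{d-1/2}\,,\qquad L\ge L_0,\quad\alpha>0\,.
\]
\end{theorem}

The middle term is the variance of the number of particles in $Q_L$, so its maximal order is also $L^{d-1/2}$. The potential has the form $V(x)=V_1(x_1)+\dots+V_d(x_d)$. We make no attempt to make its supremum norm small.

\subsection{Applications}

\subsubsection{Ergodic potentials}
For statistically homogeneous media the extremal order is never reached by the mean entropy, but it can be approached arbitrarily closely.

\begin{theorem}\label{th_erg}
Let $H=\Delta+V$, where $V$ is a random potential on $\Z^d$, and let $\alpha>0$.
\begin{enumerate}[label=(\roman*)]
\item\label{erg1} If $V$ is stationary and $\Ex\log(2+|V(0)|)<\infty$, then $\Ex S_\alpha(Q_L)=o(L^{d-1/2})$ for every $E\in\R$.
\item\label{erg2} For every positive sequence $\varepsilon_L\to0$ there is a bounded ergodic potential such that, for $E=0$,
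\[
\limsup_{L\to\infty}\frac{\Ex S_\alpha(Q_L)}{\varepsilon_L\,L^{d-1/2}}=\infty\,.
\]
\item\label{erg3} There is a bounded ergodic potential such that, for $E=0$ and all large $L$,
\[
\Ex S_\alpha(Q_L)\gtrsim L^{d-1/2}(\log L)^{-2d}\,.
\]
\end{enumerate}
\end{theorem}

Part \ref{erg1} needs no localization, Wegner estimate or Diophantine condition. It covers, for instance, the Anderson--Bernoulli model and all almost periodic potentials, at every energy.

\subsubsection{Inhomogeneous chains}
For an interval in $\Z$ we have $|\partial\Omega|=2$, and \eqref{eq_main3} reads $S(\Omega)^2\lesssim\W(\Omega)$. Suppose that $V$ is bounded and $S(Q_L)\ge cL$ for large $L$. Then the geometric mean of the hopping amplitudes in $Q_L$ must be exponentially small in $L$. The exponentially small couplings of the rainbow chain are therefore unavoidable in any chain of the form \eqref{eq_H} with a bounded potential and extensive entropy.

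\subsection{Organization}
Section~\ref{sec_prel} fixes notation and relates the entropies to a Hankel operator. Theorem~\ref{th_main} is proved in Section~\ref{sec_upper}. Section~\ref{sec_wells} constructs the wells with equally spaced levels, and Section~\ref{sec_lower} assembles them to prove Theorem~\ref{th_sharp}. Ergodic potentials are treated in Section~\ref{sec_erg}.

\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
The constants implied by $\lesssim$ and $\gtrsim$, and those denoted by $C$, depend only on $d$ unless stated otherwise. Replacing $V$ by $V-E$, \emph{we assume from now on that $E=0$}. We let $H_\Omega=1_\Omega H1_\Omega$, regarded as an operator on $\ell^2(\Omega)$, and denote by $n_\Omega(s)$ the number of its eigenvalues in $[-s,s]$.

\subsection{Schatten quasi-norms}
Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular values of a compact operator $A$, and $\|A\|_p^p=\sum_js_j(A)^p$. Recall that $s_{k+1}(A)$ is the distance in operator norm from $A$ to the operators of rank at most $k$. We shall use the $p$-triangle inequality \cite{McC}:
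\begin{equation}\label{eq_ptri}
\|A+A'\|_p^p\le\|A\|_p^p+\|A'\|_p^p\,,\qquad0<p\le1\,.
\end{equation}

\subsection{The Hankel operator}
Let $A_\Omega=1_\Omega P\,1_{\Omega^c}$. Since $P$ is a projection, $A_\Omega A_\Omega^*=T_\Omega-T_\Omega^2$. The left-hand side of \eqref{eq_main1} is therefore $\|A_\Omega\|_p^p$.

\begin{lemma}\label{lem_ent}
If $\alpha>0$ and $p=\min\{1,2\alpha\}$, then $\|A_\Omega\|_2^2\le S_\alpha(\Omega)\le3\|A_\Omega\|_p^p$.
\end{lemma}
\begin{proof}
By symmetry it suffices to compare the relevant functions for $0\le t\le1/2$. Since $h_\alpha(t)$ is non-increasing in $\alpha$ and tends to $-\log(1-t)$ as $\alpha\to\infty$,
\[
t(1-t)\le-\log(1-t)\le h_\alpha(t)\le h_{p/2}(t)\le2t^{p/2}\le3(t(1-t))^{p/2}\,.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec_upper}

\subsection{Eigenvalues near the Fermi energy}
The following lemma is the finite-volume form of the Craig--Simon bound \cite{CS} that we need.

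\begin{lemma}\label{lem_cs}
We have
\begin{equation}\label{eq_cs1}
\sum_{m\ge1}\big(n_\Omega(2^{-m})-|\partial\Omega|\big)_+\le\W(\Omega)\,.
\end{equation}
In particular, $n_\Omega(2^{-m})\le|\partial\Omega|+\W(\Omega)/m$ for every integer $m\ge1$.
\end{lemma}
\begin{proof}
Let $r=|\Omega\smallsetminus\Omega^\circ|\le|\partial\Omega|$. We may assume that $\W(\Omega)<\infty$ and $\Omega^\circ\ne\emptyset$. Consider the rectangular matrix $M=1_{\Omega^\circ}H_\Omega$, with rows indexed by $\Omega^\circ$ and columns by $\Omega$.

For $x,x'\in\Omega^\circ$, the entry $M(x,x'+e_1)$ vanishes unless $x'=x$ or $x'_1<x_1$. The square submatrix with columns in $\Omega^\circ+e_1$ is thus triangular when the points are ordered by their first coordinate, and its diagonal entries are $a(x,x+e_1)$. The Cauchy--Binet formula and Hadamard's inequality give, respectively,
\[
\det(MM^*)\ge\prod_{x\in\Omega^\circ}|a(x,x+e_1)|^2\,,\qquad
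\det(I+MM^*)\le\prod_{x\in\Omega^\circ}\big(1+2d+V(x)^2\big)\,.
\]
Hence $\log\det(I+(MM^*)^{-1})\le\W(\Omega)$.

Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $H_\Omega$, ordered by increasing modulus. The matrix $MM^*$ is obtained from $H_\Omega^2$ by deleting $r$ rows and the corresponding columns. By interlacing, its $j$-th smallest eigenvalue is at most $\mu_{j+r}^2$. Therefore
\[
\sum_{j>r}\log(1+\mu_j^{-2})\le\W(\Omega)\,.
\]
The number of integers $m\ge1$ with $|\mu_j|\le2^{-m}$ is at most $\log(1+\mu_j^{-2})$, and \eqref{eq_cs1} follows. The last claim holds because the terms in \eqref{eq_cs1} are non-increasing.
\end{proof}

\subsection{Schatten-norm estimates}

\begin{proposition}\label{prop_hankel}
For $0<p\le1$ and every integer $m\ge1$,
\begin{equation}\label{eq_hankel}
\|A_\Omega\|_p^p\lesssim\frac{|\partial\Omega|}p\Big(m+\frac1p\Big)+n_\Omega(2^{-m})+2^{-mp}\,|\Omega|\,.
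\end{equation}
\end{proposition}
\begin{proof}
\noindent{\bf Step 1} \emph{(Splitting the projection)}.
Let $\eta=2^{-2m}$ and write
\[
P=\frac12-\frac1\pi\arctan(H/\eta)+R\,.
\]
Then $R=\rho(H)$ for a function $\rho$ with $|\rho|\le1/2$ and $|\rho(t)|=\pi^{-1}\arctan(\eta/|t|)$ for $t\ne0$. Hence
\begin{equation}\label{eq_R}
\|R\|\le1\,,\qquad\|HR\|\le\eta\,.
\end{equation}
The operator $Y=1_\Omega H1_{\Omega^c}$ has rank at most $|\partial\Omega|$ and norm at most $2d$, and
\begin{equation}\label{eq_Y}
1_\Omega H=H_\Omega1_\Omega+Y\,.
\end{equation}
For real $y\ne0$ let $F(y)=1_\Omega(H-iy)^{-1}1_{\Omega^c}$. By \eqref{eq_Y},
\begin{equation}\label{eq_F}
(H_\Omega-iy)F(y)=-Y(H-iy)^{-1}1_{\Omega^c}\,.
\end{equation}
In particular, $\|F(y)\|\le\min\{|y|^{-1},2d\,y^{-2}\}$. Since $\arctan(t/\eta)=\int_\eta^\infty t(t^2+y^2)^{-1}\,dy$, we obtain the norm-convergent expansion
\begin{equation}\label{eq_split}
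A_\Omega=1_\Omega R\,1_{\Omega^c}-\frac1{2\pi}\sum_{k\ge-2m}(A_k^++A_k^-)\,,\qquad A_k^\pm=\int_{2^k}^{2^{k+1}}F(\pm y)\,dy\,.
\end{equation}

\smallskip
\noindent{\bf Step 2} \emph{(The dyadic pieces)}.
Fix $k$, and let $y_0=3\cdot2^{k-1}$ and $G=(H_\Omega-iy_0)^{-1}$. For $2^k\le y\le2^{k+1}$ we have $|y-y_0|\,\|G\|\le1/3$, and \eqref{eq_F} gives
\[
F(y)=i(y-y_0)\,GF(y)-GY(H-iy)^{-1}1_{\Omega^c}\,.
\]
After $n$ iterations we see that the range of $F(y)-(i(y-y_0)G)^nF(y)$ lies in $\sum_{j=1}^nG^j\ran Y$. This space does not depend on $y$, and its dimension is at most $n|\partial\Omega|$. Integrating in $y$, we get
\[
s_{n|\partial\Omega|+1}(A_k^+)\le3^{-n}\min\{1,d\,2^{-k}\}\,,\qquad n\ge0\,.
\]
The same argument applies to $A_k^-$. Therefore
\begin{equation}\label{eq_far}
\sum_{k\ge-2m}\|A_k^\pm\|_p^p\le\frac{|\partial\Omega|}{1-3^{-p}}\sum_{k\ge-2m}\min\{1,d\,2^{-k}\}^p\lesssim\frac{|\partial\Omega|}p\Big(m+\frac1p\Big)\,.
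\end{equation}

\smallskip
\noindent{\bf Step 3} \emph{(The remainder)}.
Let $\Pi$ be the spectral projection of $H_\Omega$ for $[-2^{-m},2^{-m}]$. Let $Z$ be equal to $H_\Omega^{-1}$ on $\ker\Pi$ and to zero on $\ran\Pi$, so that $\|Z\|\le2^m$. By \eqref{eq_Y},
\[
1_\Omega R=\big(\Pi1_\Omega R-ZYR\big)+Z1_\Omega HR\,.
\]
The first term has rank at most $n_\Omega(2^{-m})+|\partial\Omega|$. By \eqref{eq_R}, the second has norm at most $2^{-m}$. Since $1_\Omega R$ is a contraction of rank at most $|\Omega|$,
\begin{equation}\label{eq_near}
\|1_\Omega R\,1_{\Omega^c}\|_p^p\le n_\Omega(2^{-m})+|\partial\Omega|+2^{-mp}|\Omega|\,.
\end{equation}
All operators in \eqref{eq_split} have range in the finite-dimensional space $\ell^2(\Omega)$, so the series also converges in $\|\cdot\|_p$. The claim follows from \eqref{eq_ptri}, \eqref{eq_far} and \eqref{eq_near}.
\end{proof}

\subsection{Proof of the upper bound}

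\begin{proof}[Proof of Theorem~\ref{th_main}]
We may assume that $\W(\Omega)<\infty$. By Lemma~\ref{lem_cs}, \eqref{eq_Wlow} and the inequality $2^{-mp}\le1/(mp)$, Proposition~\ref{prop_hankel} gives
\[
\|A_\Omega\|_p^p\lesssim\frac1p\Big(m\,|\partial\Omega|+\frac{\W(\Omega)}m\Big)+\frac{|\partial\Omega|}{p^2}\,.
\]
Since $\W(\Omega)\ge|\partial\Omega|$, the choice $m=\big\lceil\sqrt{\W(\Omega)/|\partial\Omega|}\,\big\rceil$ proves \eqref{eq_main1}.

If $\delta<t<1-\delta$, then $t(1-t)\ge\delta/2$. Hence $M_\delta(\Omega)\le(2/\delta)^{p/2}\|A_\Omega\|_p^p$, and \eqref{eq_main2} follows with $p=1/\log(2/\delta)$. Finally, \eqref{eq_main3} follows from \eqref{eq_main1}, \eqref{eq_Wlow} and Lemma~\ref{lem_ent}.
\end{proof}

\begin{remark}
Suppose that, for some $K$, we have $n_{Q_L}(L^{-K})=O(L^{d-1})$. Taking for $m$ a large multiple of $\log L$ in \eqref{eq_hankel} gives $S_\alpha(Q_L)=O(L^{d-1}\log L)$. To exceed \eqref{eq_log} one therefore needs many eigenvalues extremely close to the Fermi energy. This explains the exact tuning carried out next.
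\end{remark}

\section{Wells with equally spaced levels}\label{sec_wells}

In this section all operators act on $\ell^2(\Z)$. The dimension $d$ enters only through the constants
\[
\kappa=100d+2\,,\qquad\theta=\frac1{100d}\,.
\]
Our goal is the following result.

\begin{proposition}\label{prop_well}
There is an integer $K$ with the following property. For all large $N$, and with $\ell=2KN+1$, there is a potential $U:\Z\to\R$ such that
\[
|U|\le K+1\ \text{ on }[1,\ell]\,,\qquad U=-\kappa\ \text{ elsewhere}\,,
\]
and $n/N$ is an eigenvalue of $\Delta+U$ for every integer $n$ with $|n|\le N$.
\end{proposition}

We obtain $U$ by truncating a linear potential and correcting the resulting errors.

\subsection{The Stark ladder}
Consider the classical Wannier--Stark operator $H_{\mathrm{St}}=\Delta+x/N$. Define $\beta\in\ell^2(\Z)$ by
\[
\sum_{x\in\Z}\beta(x)e^{ix\xi}=e^{-2iN\sin\xi}\,,
\]
and let $\beta_n=\beta(\,\cdot-n)$. The symmetries of the right-hand side show that $\beta$ is real and $\beta^2$ is even. Since the right-hand side is unimodular, $\{\beta_n\}_{n\in\Z}$ is an orthonormal basis. Differentiation in $\xi$ gives $H_{\mathrm{St}}\beta=0$, and so $H_{\mathrm{St}}\beta_n=\frac nN\beta_n$.

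\begin{lemma}\label{lem_decay}
Suppose that $\|f\|=1$, $(\Delta+U)f=\mu f$, and $|U(x)-\mu|\ge7$ for $|x|\ge10N$. Then
\begin{equation}\label{eq_decay}
|f(x)|\le e^{10N-|x|}\,,\qquad x\in\Z\,.
\end{equation}
In particular, \eqref{eq_decay} holds for $f=\beta_n$, $|n|\le N$.
\end{lemma}
\begin{proof}
Let $f_k=\sup_{|x|\ge k}|f(x)|\le1$. For $k\ge10N$ the equation gives $f_k\le\frac27f_{k-1}\le e^{-1}f_{k-1}$.
\end{proof}

The next lemma says that the levels $n/N$, $|n|\le N$, can be moved independently at an exponential cost.

\begin{lemma}\label{lem_indep}
There is an absolute constant $C_0$ such that, for all $N\ge1$ and $c\in\R^{2N+1}$,
\[
\Big\|\sum_{|n|\le N}c_n\beta_n^2\Big\|_\infty\ge e^{-C_0N}\|c\|_2\,.
\]
\end{lemma}
\begin{proof}
Let $\|c\|_2=1$ and $g=\sum_nc_n\beta_n^2$. By Lemma~\ref{lem_decay},
\begin{equation}\label{eq_g}
|g(x)|\le e^{22N-2|x|}\,.
\end{equation}
For $1\le z\le e$ we have
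\[
\sum_xg(x)z^x=\Big(\sum_{|n|\le N}c_nz^n\Big)\Big(\sum_x\beta(x)^2z^x\Big)\,.
\]
The last factor is at least $1$, because $\beta^2$ is an even probability distribution. The polynomial $\sum_nc_nz^{n+N}$ has degree at most $2N$, and its maximum modulus on the unit circle is at least $1$. By the Bernstein--Walsh inequality, that maximum is at most $e^{CN}$ times the maximum modulus on $[1,e]$. Hence, for some $z\in[1,e]$,
\[
e^{-CN}\le\Big|\sum_xg(x)z^x\Big|\le\|g\|_\infty^{1/4}\sum_x|g(x)|^{3/4}e^{|x|}\le e^{CN}\|g\|_\infty^{1/4}\,,
\]
where the last step uses \eqref{eq_g}, and all constants are absolute.
\end{proof}

\subsection{Tuning the levels}

\begin{proof}[Proof of Proposition~\ref{prop_well}]
Fix an integer $K\ge6C_0+30$ and let $\varepsilon=e^{-KN/2}$. We work on $I=[-KN,KN]\cap\Z$ and translate at the end. Let $U_0(x)=x/N$ on $I$ and $U_0=-\kappa$ elsewhere. For real $q$ supported on $I$ with $\|q\|_\infty\le\varepsilon^{2/3}$, let $H_q=\Delta+U_0+q$.

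\smallskip
\noindent{\bf Step 1} \emph{(First-order expansion)}.
The essential spectrum of $H_q$ is $[-\kappa-2,-\kappa+2]$, so its spectrum in $[-2,2]$ is discrete. The corresponding normalized eigenfunctions satisfy \eqref{eq_decay}. Moreover, if $N$ is large, every $f$ satisfying \eqref{eq_decay} obeys
\begin{equation}\label{eq_trunc}
\|(H_q-H_{\mathrm{St}}-q)f\|\le\sum_{|x|>KN}\Big(\kappa+\frac{|x|}N\Big)e^{10N-|x|}\le\varepsilon\,.
\end{equation}
Let $|n|\le N$. Taking $f=\beta_n$, we see that $H_q$ has an eigenvalue $\mu_n(q)$ with $|\mu_n(q)-n/N|\le2\varepsilon^{2/3}$. Let $\varphi$ be a real normalized eigenfunction for any such eigenvalue. By \eqref{eq_trunc}, $\|(H_{\mathrm{St}}-n/N)\varphi\|\le4\varepsilon^{2/3}$. Since the levels of $H_{\mathrm{St}}$ are $1/N$ apart,
\begin{equation}\label{eq_close}
\|\varphi-\langle\varphi,\beta_n\rangle\beta_n\|\le4N\varepsilon^{2/3}\,.
\end{equation}
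For large $N$, two orthonormal vectors cannot both satisfy \eqref{eq_close}. Thus $\mu_n(q)$ is unique. As a bounded function of $q$ with closed graph, it is continuous. Finally,
\[
\Big(\mu_n(q)-\frac nN\Big)\langle\varphi,\beta_n\rangle=\langle\varphi,(H_q-H_{\mathrm{St}})\beta_n\rangle\,.
\]
By \eqref{eq_trunc} and \eqref{eq_close}, the right-hand side differs from $\langle\varphi,\beta_n\rangle\langle q,\beta_n^2\rangle$ by at most $\varepsilon+4N\varepsilon^{4/3}$. Since $|\langle\varphi,\beta_n\rangle|\ge1/2$, we get, for large $N$,
\begin{equation}\label{eq_first}
\Big|\mu_n(q)-\frac nN-\langle q,\beta_n^2\rangle\Big|\le4\varepsilon\,.
\end{equation}

\smallskip
\noindent{\bf Step 2} \emph{(A fixed point)}.
By \eqref{eq_g} and the choice of $K$, the supremum in Lemma~\ref{lem_indep} is attained on $I$. The map
\[
\ell^2(I)\ni q\mapsto\big(\langle q,\beta_n^2\rangle\big)_{|n|\le N}\in\R^{2N+1}
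\]
therefore has an adjoint that is bounded below by $e^{-C_0N}$. Hence it has a linear right inverse $\mathcal R$ of norm at most $e^{C_0N}$.

If $\|v\|_2\le7\sqrt N\varepsilon$, then $\|\mathcal Rv\|_\infty\le7\sqrt Ne^{C_0N}\varepsilon\le\varepsilon^{2/3}$. By \eqref{eq_first}, the continuous map
\[
v\mapsto v-\Big(\mu_n(\mathcal Rv)-\frac nN\Big)_{|n|\le N}
\]
sends this ball into itself. By Brouwer's theorem it has a fixed point $v$, and then $\mu_n(\mathcal Rv)=n/N$ for all $|n|\le N$. A translate of $U_0+\mathcal Rv$ has the required properties.
\end{proof}

\section{Potentials with maximal entropy}\label{sec_lower}

\subsection{Building blocks}
Let $N$ be large and let $U$ be given by Proposition~\ref{prop_well}. A \emph{well} is an interval of $\ell$ sites on which the potential is a translate of $U|_{[1,\ell]}$. A \emph{barrier} is an interval on which the potential equals $-\kappa$. Let $b=K'N$, where the integer $K'\ge100$ depends only on $d$ and is fixed in Lemma~\ref{lem_rainbow}. We use two finite pieces of potential.

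\smallskip
\noindent$\bullet$ The \emph{rainbow segment} of order $N$ consists of wells numbered $-N,\dots,N+1$ from left to right, alternating with barriers numbered $-N-1,\dots,N+1$. Well $m$ lies between barriers $m-1$ and $m$. The number of sites of barrier $m$ is
\[
b_0=b+1\,,\qquad b_m=b+2|m|\quad(m\ne0)\,.
\]
We call the first site of barrier $0$ the \emph{center} of the segment.

\smallskip
\noindent$\bullet$ The \emph{flat segment} of order $N$ consists of $\lfloor N/10\rfloor$ consecutive \emph{cells}. A cell is a well with a barrier of $2b$ sites on either side.

\smallskip
Let $\LL=N(\ell+b)$, so that $\LL\simeq N^2$. We have $b\le b_m\le1.04\,b$. Hence, for large $N$:
\begin{enumerate}[label=(\alph*)]
\item\label{geo1} the rainbow segment lies within distance $1.2\LL$ of its center;
\item\label{geo2} for $0.9N\le j\le N$, wells $j$ and $1-j$ lie on opposite sides of the center, at distance greater than $0.8\LL$ from it;
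\item\label{geo3} the flat segment has at most $0.4\LL$ sites.
\end{enumerate}

Let $|n|\le N$ and let $\varphi=\varphi^{(n)}$ be a real normalized eigenfunction of $\Delta+U$ with eigenvalue $n/N$. Define $\zeta\in(0,1)$ by $\zeta+\zeta^{-1}=\kappa+n/N$. Then $\theta/2\le\zeta\le\theta$, and
\begin{equation}\label{eq_tails}
\varphi(x)=\varphi(1)\,\zeta^{1-x}\quad(x\le1)\,,\qquad\varphi(x)=\varphi(\ell)\,\zeta^{x-\ell}\quad(x\ge\ell)\,.
\end{equation}
In particular, $\varphi^\circ=1_{[1,\ell]}\,\varphi$ satisfies
\begin{equation}\label{eq_core}
\|\varphi-\varphi^\circ\|^2\le2\theta^2\,.
\end{equation}
At the energies $n/N$, a solution of the difference equation grows by a factor of at most $(K+3)^\ell\le e^{CN}$ across a well. Since $\|\varphi^\circ\|\ge1/2$, it follows from \eqref{eq_tails} that
\begin{equation}\label{eq_ends}
e^{-CN}\le|\varphi(1)|,|\varphi(\ell)|\le1\,.
\end{equation}

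\subsection{Quasimodes}
For a rainbow segment, let $\varphi_m$ and $\varphi_m^\circ$ be the translates of $\varphi$ and $\varphi^\circ$ that correspond to well $m$. The next lemma pairs well $j$ with its mirror image $1-j$.

\begin{lemma}\label{lem_rainbow}
The following holds if $K'$ is large enough. Let $V_1:\Z\to\R$ be a bounded potential that contains the rainbow segment of order $N$, and let $|n|\le N$ and $1\le j\le N$. Then there are a real number $\lambda$ with $|\lambda|\ge\theta^{3b/2}$ and, for $\sigma=\pm1$, finitely supported functions $\psi^\sigma$ such that
\[
\|\psi^\sigma-(\varphi_j^\circ+\sigma\varphi_{1-j}^\circ)\|\le6\theta\,,\qquad
\Big\|\Big(\Delta+V_1-\frac nN-\sigma\lambda\Big)\psi^\sigma\Big\|\le9\theta|\lambda|\,.
\]
\end{lemma}
\begin{proof}
Write $D=\Delta+V_1-n/N$. None of the finitely many constants $C$ below depends on $K'$. We can therefore choose $K'$ so that $e^{CN}\le\theta^{-b/4}$ for all of them.

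\smallskip
\noindent{\bf Step 1} \emph{(Effective hopping amplitudes)}.
The Wronskian $[f,g](x)=f(x)g(x+1)-f(x+1)g(x)$ satisfies
\begin{equation}\label{eq_green}
[f,g](x)-[f,g](x-1)=f(x)\,Dg(x)-g(x)\,Df(x)\,.
\end{equation}
We have $D\varphi_m=0$ on well $m$ and on its two adjacent barriers. By \eqref{eq_tails}, along barrier $m$,
\[
[\varphi_m,\varphi_{m+1}]=\varphi(1)\varphi(\ell)(1-\zeta^2)\zeta^{b_m}=:t_m\|\varphi^\circ\|^2\,.
\]
Thus, for a real number $\tau$,
\begin{equation}\label{eq_t}
t_0=\tau\zeta\,,\qquad t_m=\tau\zeta^{2|m|}\quad(m\ne0)\,,\qquad e^{-CN}\zeta^b\le|\tau|\le2\zeta^b\,,
\end{equation}
where we used \eqref{eq_core} and \eqref{eq_ends}.

We claim that, for $1-N\le m\le N$, there is a finitely supported $w_m$ with
\begin{equation}\label{eq_w}
\|w_m-\varphi_m^\circ\|\le2\theta\,,\qquad
\|Dw_m-t_{m-1}\varphi_{m-1}^\circ-t_m\varphi_{m+1}^\circ\|\le\theta^{7b/4}\,.
\end{equation}
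Let $w$ be the solution of the difference equation
\[
Dw=t_{m-1}\varphi_{m-1}^\circ+t_m\varphi_{m+1}^\circ
\]
that agrees with $\varphi_m$ on well $m$. It also agrees with $\varphi_m$ on barriers $m-1$ and $m$, and on the nearest sites of wells $m\pm1$.

By \eqref{eq_green}, the Wronskian $[w,\varphi_{m+1}]$ changes by $-t_m\|\varphi^\circ\|^2$ across well $m+1$, from left to right. It therefore vanishes along barrier $m+1$, where $w$ is consequently a multiple of $\varphi_{m+1}$. Likewise, $[\varphi_{m-1},w]$ changes by $t_{m-1}\|\varphi^\circ\|^2$ across well $m-1$, so $w$ is a multiple of $\varphi_{m-1}$ on barrier $m-2$. On both of these outer barriers, $w$ decreases by the factor $\zeta$ at each step away from well $m$.

On wells $m\pm1$, the initial data and the source term are at most $2\theta^b$ in modulus, so $|w|\le e^{CN}\theta^b$ there. At the far ends of the two outer barriers we thus have $|w|\le e^{CN}\theta^{2b}$. Let $w_m$ be equal to $w$ from barrier $m-2$ to barrier $m+1$, inclusive, and zero elsewhere. The truncation changes the equation at four sites only, by $O(e^{CN}\theta^{2b})$. Together with \eqref{eq_core}, this proves \eqref{eq_w}.

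\smallskip
\noindent{\bf Step 2} \emph{(Eliminating the inner wells)}.
Fix $\sigma=\pm1$, and let $\sigma_i=(-1)^{i-1}\sigma$ and $g_i=\varphi_i^\circ+\sigma\varphi_{1-i}^\circ$. By \eqref{eq_t} and \eqref{eq_w}, up to errors of norm at most $2\theta^{7b/4}$,
\[
D(w_i+\sigma w_{1-i})=
\begin{cases}
\tau\,(\sigma\zeta\,g_1+\zeta^2g_2)\,,&i=1\,,\\
\tau\,(\zeta^{2i-2}g_{i-1}+\zeta^{2i}g_{i+1})\,,&2\le i\le N\,.
\end{cases}
\]
Define
\[
\psi_1=w_1+\sigma w_0\,,\qquad\psi_i=w_i+\sigma w_{1-i}-\sigma_{i-1}\zeta\,\psi_{i-1}\quad(2\le i\le N)\,.
\]
Induction on $i$ gives $\|\psi_i-g_i\|\le6\theta$, $\|\psi_i\|\le2$, and
\begin{equation}\label{eq_psi}
\big\|D\psi_i-\tau\zeta^{2i-1}(\sigma_ig_i+\zeta g_{i+1})\big\|\le3\theta^{7b/4}\,.
\end{equation}
Indeed, in the induction step for \eqref{eq_psi} the two multiples of $g_{i-1}$ cancel, and the new error is at most $(2+3\zeta)\theta^{7b/4}$.

Let $\psi^\sigma=\psi_j$ and $\lambda=(-1)^{j-1}\tau\zeta^{2j-1}$. Since $2\le\theta^{-1/4}$,
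\[
|\lambda|\ge e^{-CN}(\theta/2)^b\ge\theta^{3b/2}\,.
\]
Finally, by \eqref{eq_psi},
\[
\|(D-\sigma\lambda)\psi^\sigma\|\le|\lambda|\big(\|\psi_j-g_j\|+\zeta\|g_{j+1}\|\big)+3\theta^{7b/4}\le9\theta|\lambda|\,.\qedhere
\]
\end{proof}

\subsection{A lower bound at one scale}

\begin{proposition}\label{prop_scale}
Let $N$ be large, $L\ge\LL$, and $H=\Delta+V$ on $\ell^2(\Z^d)$ with a bounded potential $V(x)=V_1(x_1)+\dots+V_d(x_d)$. Assume that $V_1$ contains the rainbow segment of order $N$, centered within distance $0.8\LL$ of $L$ or of $-L$. Assume also that each of $V_2,\dots,V_d$ contains the flat segment of order $N$ inside $[-L,L]$. Then
\[
\|A_{Q_L}\|_2^2\gtrsim N^{2d-1}\gtrsim\LL^{d-1/2}\,.
\]
\end{proposition}
\begin{proof}
\noindent{\bf Step 1} \emph{(Test vectors)}.
Consider the following data:
\begin{itemize}
\item an integer $j$ with $0.9N\le j\le N$;
\item integers $n_2,\dots,n_d$ with $|n_i|\le N/d$;
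\item for each $i\ge2$, one cell of the flat segment of $V_i$.
\end{itemize}
The number of choices is $\gtrsim N\cdot N^{d-1}\cdot N^{d-1}$. Set $n_1=-(n_2+\dots+n_d)$, so that $|n_1|\le N$. (If $d=1$, then $n_1=0$ and only $j$ is chosen.)

For $i\ge2$, translate $\varphi^{(n_i)}$ to the well of the chosen cell. Let $\chi_i$ and $\chi_i^\circ$ be its restrictions to that cell and to that well, respectively. By \eqref{eq_tails} and \eqref{eq_core},
\begin{equation}\label{eq_chi}
\|\chi_i\|\le1\,,\qquad\|\chi_i-\chi_i^\circ\|\le\sqrt2\,\theta\,,\qquad\Big\|\Big(\Delta+V_i-\frac{n_i}N\Big)\chi_i\Big\|\le2\theta^{2b}\,.
\end{equation}
With $\varphi=\varphi^{(n_1)}$, define
\[
u=\varphi_{1-j}^\circ\otimes\chi_2^\circ\otimes\dots\otimes\chi_d^\circ\,,\qquad
v=\varphi_j^\circ\otimes\chi_2^\circ\otimes\dots\otimes\chi_d^\circ\,.
\]
By \eqref{eq_core}, $0.99\le\|u\|^2\le1$.

\smallskip
\noindent{\bf Step 2} \emph{(Matrix elements of $P$)}.
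Apply Lemma~\ref{lem_rainbow} with $n=n_1$, and let $\Psi^\sigma=\psi^\sigma\otimes\chi_2\otimes\dots\otimes\chi_d$. Since $n_1+\dots+n_d=0$, the lemma and \eqref{eq_chi} give
\[
\|(H-\sigma\lambda)\Psi^\sigma\|\le9\theta|\lambda|+4d\,\theta^{2b}\le10\theta|\lambda|\,,\qquad\|\Psi^\sigma-(v+\sigma u)\|\le6d\theta\,.
\]
Let $J=I-2P$ and $\varsigma=\sgn\lambda$. For all real $t$ we have $|1-2\cdot1_{(-\infty,0)}(t)-\sigma\varsigma|\le2|t-\sigma\lambda|/|\lambda|$. By the spectral theorem, $\|(J-\sigma\varsigma)\Psi^\sigma\|\le20\theta$. Hence
\[
\|(J-\sigma\varsigma)(v+\sigma u)\|\le20\theta+12d\theta\le0.32\,.
\]
Averaging the vectors on the left over $\sigma=\pm1$ gives $\|Jv-\varsigma u\|\le0.32$. Since $u$ and $v$ have disjoint supports,
\begin{equation}\label{eq_elem}
|\langle u,Pv\rangle|=\tfrac12|\langle u,Jv\rangle|\ge\tfrac12(0.99-0.32)\ge\tfrac13\,.
\end{equation}

\smallskip
\noindent{\bf Step 3} \emph{(Summation)}.
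Suppose that the center is near $L$; otherwise exchange the roles of $u$ and $v$. By \ref{geo1}, \ref{geo2} and $L\ge\LL$, every $u$ is supported in $Q_L$ and every $v$ in $Q_L^c$. Hence $\langle u,Pv\rangle=\langle u,A_{Q_L}v\rangle$.

For fixed $j$ and fixed cells, the vectors $u$ are the restrictions of an orthonormal system to one box. Different choices of $j$ or of the cells give disjoint boxes. Therefore $\sum_u|\langle u,f\rangle|^2\le\|f\|^2$ for all $f$, and the same holds for the vectors $v$. It follows that
\[
\|A_{Q_L}\|_2^2\ge\sum_{u,v}|\langle u,A_{Q_L}v\rangle|^2\,.
\]
Keeping only the pairs built from the same data and using \eqref{eq_elem} proves the claim.
\end{proof}

\subsection{Proof of optimality}
Let $N_k=\lfloor(3/2)^k\rfloor$ for $k\ge k_0$, with $k_0$ large, and let $\LL_k$ be the corresponding value of $\LL$. Then $\LL_{k+1}/\LL_k\to9/4$.

\begin{proof}[Proof of Theorem~\ref{th_sharp}]
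To define $V_1$, place the rainbow segment of order $N_k$ with its center at $(-1)^k\,2\LL_k$, for each $k\ge k_0$. By \ref{geo1}, its sites satisfy $0.8\LL_k\le|x|\le3.2\LL_k$. Since $\LL_{k+2}>4\LL_k$, these segments are disjoint.

To define $V_2=\dots=V_d$, place the flat segment of order $N_k$ inside $[\LL_k/2,\LL_k]$, which is possible by \ref{geo3}. These intervals are also disjoint. All remaining sites receive the value $-\kappa$. The potential $V(x)=V_1(x_1)+\dots+V_d(x_d)$ is bounded by $d\max\{K+1,\kappa\}$.

Since $2.8/1.2>9/4$, every large $L$ belongs to an interval $[1.2\LL_k,2.8\LL_k]$. Proposition~\ref{prop_scale} applies with $N=N_k$ and gives $\|A_{Q_L}\|_2^2\gtrsim L^{d-1/2}$. Lemma~\ref{lem_ent} completes the proof.
\end{proof}

\section{Ergodic potentials}\label{sec_erg}

\begin{proof}[Proof of Theorem~\ref{th_erg}]
\noindent{\bf Step 1} \emph{(The upper bound)}.
Let $\nu_L(s)=\Ex\,n_{Q_L}(s)/|Q_L|$. A cube of side $(2L+1)(2L'+1)$ can be tiled by translates of $Q_L$, and also by translates of $Q_{L'}$. Deleting an edge is a perturbation of rank two, which changes the number of eigenvalues in an interval by a bounded amount. By stationarity,
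\[
|\nu_L(s)-\nu_{L'}(s)|\lesssim\frac1L+\frac1{L'}\,.
\]
Thus $\nu_L(s)$ converges to a non-decreasing function $\nu(s)$, and $|\nu_L(s)-\nu(s)|\lesssim1/L$ uniformly in $s$.

The moment assumption gives $\Ex\W(Q_L)=O(|Q_L|)$. By \eqref{eq_cs1} and Fatou's lemma, $\sum_m\nu(2^{-m})<\infty$. Since the terms are monotone, $m\,\nu(2^{-m})\to0$.

Fix $\varepsilon>0$, and apply Lemma~\ref{lem_ent} and Proposition~\ref{prop_hankel} with $p=\min\{1,2\alpha\}$ and $m=\lceil\varepsilon\sqrt L\rceil$. With a constant that depends only on $d$ and $\alpha$,
\[
\Ex S_\alpha(Q_L)\le C_{d,\alpha}\big(mL^{d-1}+L^d\nu(2^{-m})+2^{-mp}L^d\big)=\big(C_{d,\alpha}\,\varepsilon+o(1)\big)L^{d-1/2}\,.
\]
Since $\varepsilon$ is arbitrary, \ref{erg1} follows.

\smallskip
\noindent{\bf Step 2} \emph{(Random concatenations)}.
Let $(p_k)_{k\ge k_0}$ be a probability vector. Concatenate independent rainbow segments, choosing the one of order $N_k$ with probability proportional to $p_k$ divided by its length. The mean length is finite, so this renewal sequence has a stationary version $V_1$. It is ergodic, being a tower over a Bernoulli shift. A given site lies in a segment of order $N_k$ with probability $p_k$, and its position in that segment is then uniformly distributed.

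Construct $V_2,\dots,V_d$ in the same way from flat segments, with all $d$ sequences independent. Then $V(x)=V_1(x_1)+\dots+V_d(x_d)$ is bounded. It is ergodic under $\Z^d$, because the $i$-th coordinate shift acts ergodically on $V_i$ and fixes the other sequences.

Let $L\ge\LL_k$. By \ref{geo1} and \ref{geo2}, with probability at least $p_k/2$ the site $L$ lies within distance $0.8\LL_k$ of the center of a rainbow segment of order $N_k$ in $V_1$. For $i\ge2$, with probability $p_k$ the origin lies in a flat segment of order $N_k$ in $V_i$. By \ref{geo3}, that segment is contained in $[-L,L]$. Proposition~\ref{prop_scale} and Lemma~\ref{lem_ent} give
\begin{equation}\label{eq_erglow}
\Ex S_\alpha(Q_L)\gtrsim p_k^d\,\LL_k^{d-1/2}\,,\qquad L\ge\LL_k\,.
\end{equation}

For \ref{erg2}, choose $k_1<k_2<\dots$ such that $\varepsilon_L\le4^{-id}$ for $L=\LL_{k_i}$, and let $p_{k_i}=2^{-i}$ and $p_k=0$ otherwise. By \eqref{eq_erglow}, the quotient in \ref{erg2} is $\gtrsim2^{id}$ at $L=\LL_{k_i}$. For \ref{erg3}, take $p_k$ proportional to $k^{-2}$ and use \eqref{eq_erglow} with the largest $k$ such that $\LL_k\le L$.
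\end{proof}

\begin{thebibliography}{99}

\bibitem{Cr}
W.~Craig.
\newblock Pure point spectrum for discrete almost periodic Schr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 88:113--131, 1983.

\bibitem{CS}
W.~Craig and B.~Simon.
\newblock Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices.
\newblock {\em Comm. Math. Phys.}, 90:207--218, 1983.

\bibitem{ECP}
J.~Eisert, M.~Cramer, and M.~B. Plenio.
\newblock Colloquium: Area laws for the entanglement entropy.
\newblock {\em Rev. Mod. Phys.}, 82:277--306, 2010.

\bibitem{EPS}
A.~Elgart, L.~Pastur, and M.~Shcherbina.
\newblock Large block properties of the entanglement entropy of free disordered fermions.
\newblock {\em J. Stat. Phys.}, 166:1092--1127, 2017.

\bibitem{FHM}
M.~Fannes, B.~Haegeman, and M.~Mosonyi.
\newblock Entropy growth of shift-invariant states on a quantum spin chain.
\newblock {\em J. Math. Phys.}, 44:6005--6019, 2003.

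\bibitem{FZ}
S.~Farkas and Z.~Zimbor\'as.
\newblock On the sharpness of the zero-entropy-density conjecture.
\newblock {\em J. Math. Phys.}, 46:123301, 2005.

\bibitem{GK}
D.~Gioev and I.~Klich.
\newblock Entanglement entropy of fermions in any dimension and the Widom conjecture.
\newblock {\em Phys. Rev. Lett.}, 96:100503, 2006.

\bibitem{KP}
W.~Kirsch and L.~Pastur.
\newblock Analogues of Szeg\H{o}'s theorem for ergodic operators.
\newblock {\em Sb. Math.}, 206:93--119, 2015.

\bibitem{KS}
D.~Kressner and A.~\v{S}u\v{s}njara.
\newblock Fast computation of spectral projectors of banded matrices.
\newblock {\em S{}IAM J. Matrix Anal. Appl.}, 38:984--1009, 2017.

\bibitem{KG}
H.~Kr\"uger and Z.~Gan.
\newblock Optimality of log H\"older continuity of the integrated density of states.
\newblock {\em Math. Nachr.}, 284:1919--1923, 2011.

\bibitem{KL}
A.~Kulikov and M.~D. Larsen.
\newblock Sharp estimates for eigenvalues of localization operators with applications to area laws.
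\newblock {\em arXiv:2603.23832}, 2026.

\bibitem{LSS}
H.~Leschke, A.~V. Sobolev, and W.~Spitzer.
\newblock Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof.
\newblock {\em Phys. Rev. Lett.}, 112:160403, 2014.

\bibitem{MZ}
P.~Ma and D.~Zheng.
\newblock Widom asymptotics for spatial compressions of Schr\"odinger spectral projections.
\newblock {\em arXiv:2610.29076}, 2026.

\bibitem{MR}
F.~Marceca and J.~L. Romero.
\newblock Spectral deviation of concentration operators for the short-time Fourier transform.
\newblock {\em Studia Math.}, 270:145--173, 2023.

\bibitem{MRSV}
F.~Marceca, J.~L. Romero, M.~Speckbacher, and L.~Valentini.
\newblock Spectral deviation of concentration operators on reproducing kernel Hilbert spaces.
\newblock {\em arXiv:2603.10813}, 2026.

\bibitem{McC}
C.~A. McCarthy.
\newblock $c_p$.
\newblock {\em Israel J. Math.}, 5:249--271, 1967.

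\bibitem{MoSh}
R.~Movassagh and P.~W. Shor.
\newblock Supercritical entanglement in local systems: counterexample to the area law for quantum matter.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 113:13278--13282, 2016.

\bibitem{MPS}
P.~M\"uller, L.~Pastur, and R.~Schulte.
\newblock How much delocalisation is needed for an enhanced area law of the entanglement entropy?
\newblock {\em Comm. Math. Phys.}, 376:649--679, 2020.

\bibitem{MuSc}
P.~M\"uller and R.~Schulte.
\newblock Stability of the enhanced area law of the entanglement entropy.
\newblock {\em Ann. Henri Poincar\'e}, 21:3639--3658, 2020.

\bibitem{PaSl}
L.~Pastur and V.~Slavin.
\newblock Area law scaling for the entropy of disordered quasifree fermions.
\newblock {\em Phys. Rev. Lett.}, 113:150404, 2014.

\bibitem{Pe}
I.~Peschel.
\newblock Calculation of reduced density matrices from correlation functions.
\newblock {\em J. Phys. A}, 36:L205--L208, 2003.

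\bibitem{PfSo}
B.~Pfirsch and A.~V. Sobolev.
\newblock Formulas of Szeg\H{o} type for the periodic Schr\"odinger operator.
\newblock {\em Comm. Math. Phys.}, 358:675--704, 2018.

\bibitem{RRS}
G.~Ram\'irez, J.~Rodr\'iguez-Laguna, and G.~Sierra.
\newblock From conformal to volume law for the entanglement entropy in exponentially deformed critical spin 1/2 chains.
\newblock {\em J. Stat. Mech.}, P10004, 2014.

\bibitem{RM}
G.~Refael and J.~E. Moore.
\newblock Entanglement entropy of random quantum critical points in one dimension.
\newblock {\em Phys. Rev. Lett.}, 93:260602, 2004.

\bibitem{VRL}
G.~Vitagliano, A.~Riera, and J.~I. Latorre.
\newblock Volume-law scaling for the entanglement entropy in spin-1/2 chains.
\newblock {\em New J. Phys.}, 12:113049, 2010.

\bibitem{Wo}
M.~M. Wolf.
\newblock Violation of the entropic area law for fermions.
\newblock {\em Phys. Rev. Lett.}, 96:010404, 2006.

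\end{thebibliography}

\end{document}
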